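# A short proof of the recovery guarantee for accelerated robust matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Wang and Wei proved that their algorithm ARMC recovers a low-rank matrix entrywise, at a linear rate, from partial observations with outliers and noise. Their proof follows $2n$ auxiliary leave-one-out sequences. We give a short proof with no auxiliary sequences. It compares the algorithm with its own run on another successful data set that differs in one row or column. The only probabilistic tool is the matrix Bernstein inequality. The proof also removes a factor of the condition number from each of the hypotheses on sampling, outliers and noise.

## 1. The theorem

### Setting

We write $\|\cdot\|$ for the spectral or Euclidean norm and $\|\cdot\|_\infty$ for the largest absolute entry. The largest $\ell_2$ and $\ell_1$ norms of a row are $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_{1,\infty}$. The entrywise product is $\circ$.

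Let $n\ge2$. Let $L^\star=U^\star\Sigma^\star V^{\star T}\in\mathbb R^{n\times n}$ have rank $r$, singular values $\sigma_1^\star\ge\dots\ge\sigma_r^\star$ and condition number $\kappa=\sigma_1^\star/\sigma_r^\star$. We observe $M=L^\star+S^\star+N$ on a set $\Omega$, and $\mathcal P_\Omega$ sets the other entries to zero. The assumptions are those of [1].

1. $\|U^\star\|_{2,\infty},\|V^\star\|_{2,\infty}\le\nu:=\sqrt{\mu r/n}$.
2. The indicators $\delta_{jk}$ of $(j,k)\in\Omega$ are independent Bernoulli($p$) variables.
3. The $N_{jk}$ are independent of each other and of $\Omega$. They are symmetric with sub-Gaussian norm at most $\sigma$, so $\mathbb EN_{jk}^2\le2\sigma^2$.
4. The set $\Omega_S=\Omega\cap\operatorname{supp}S^\star$ has at most $2\alpha pn$ elements in each row and column. Call this event $\mathcal S$.
5. The thresholding function $\mathcal T_\lambda$ vanishes on $[-\lambda,\lambda]$, is $K$-Lipschitz, and satisfies $|\mathcal T_\lambda(x)-x|\le B\lambda$.

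The outlier matrix $S^\star$ is arbitrary and fixed. It may also be random, provided the triples $(\delta_{jk},N_{jk},S^\star_{jk})$ are independent. By conditioning, any $S^\star$ independent of $(\Omega,N)$ is covered too. Such independence is implicit in [1, Section 3], where the auxiliary sequences are independent of the omitted row. The appendix shows that the guarantee is false if the outliers may depend arbitrarily on $\Omega$.

Fix $\gamma\in(0,1)$. ARMC starts from $L_0=0$ and, with $\xi_t=\beta_1\gamma^t+\beta_2$, computes
$$
S_t=\mathcal T_{\xi_t}\big(\mathcal P_\Omega(M-L_t)\big),\qquad
L_{t+1}=\Pi\,\mathcal P_t\big(L_t-p^{-1}\mathcal P_\Omega(L_t+S_t-M)\big).
$$
Here $\Pi$ is best rank-$r$ approximation and $\mathcal P_0$ is the identity. For $t\ge1$, $\mathcal P_t(Z)=Z-(I-U_tU_t^T)Z(I-V_tV_t^T)$ is the tangent projection at $L_t=U_t\Sigma_tV_t^T$.

Let $\tau=C_N\sigma\sqrt{\log n}$, where the constant $C_N$ is chosen so that $\|N\|_\infty\le\tau$ with high probability. For some $C_{\rm init}\ge1$, the parameters satisfy
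$$
\nu^2\sigma_1^\star\le\beta_1\le C_{\rm init}\nu^2\sigma_1^\star,\qquad
(1+\gamma)\tau\le\beta_2\le C_{\rm init}(1+\gamma)\tau .
$$
Put
$$
C_{\rm th}=(K+B)C_{\rm init},\qquad \eta=\big(C_{\rm th}\alpha n+\sqrt{n/p}\big)\,\sigma\sqrt{\log n}.
$$
The guarantee at time $t$ is
$$
\begin{gathered}
\|L_t-L^\star\|_\infty\le\nu^2\sigma_1^\star\gamma^t+\gamma\tau,\qquad \operatorname{supp}S_t\subseteq\Omega_S,\\
\|\mathcal P_\Omega(S_t-S^\star)\|_\infty\le C_{\rm th}\big(\nu^2\sigma_1^\star\gamma^t+(1+\gamma)\tau\big).
\end{gathered}\tag{$C_t$}
$$

### Previous results

Fu, Wang and Wei [1, Theorem 1] prove that $(C_t)$ holds with high probability for all $t\le T=n^{O(1)}$ if
$$
np\ge C\gamma^{-2}\kappa^3\mu^2r^2\log^2n,\qquad C_{\rm th}\alpha\kappa^2\mu r\le c\gamma,\qquad \eta\le c\gamma\sigma_r^\star/\kappa, \tag{1}
$$
with $C$ large and $c$ small. The last condition restates their bound on $\sigma$.

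To my knowledge theirs is the only proof of this theorem. It follows the leave-one-out method of Ma, Wang, Chi and Chen [2] and Ding and Chen [3]. That method was adapted to outliers by Chen, Fan, Ma and Yan [4] for a convex program, and by Wang and Wei [5] for the noiseless iteration without tangent projection. The proof in [1] maintains four estimates over $2n+1$ sequences, including their pairwise distances after Procrustes alignment. It proves ten lemmas and imports twelve more.

Cai, Lu and You [6] have since obtained nearly optimal sample complexity for Riemannian methods with a different initialization. Their model has neither outliers nor noise, and their results do not imply the theorem of [1].

### What is new

**Theorem.** For every $a\ge1$ there is $\theta\in(0,1)$, depending only on $a$ and $C_N$, with the following property. Suppose that
$$
np\ge\frac{(\kappa^2\mu r+\mu^2r^2+\log n)\log n}{\theta^4\gamma^2},\qquad
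C_{\rm th}\alpha\kappa\mu r\le\theta^2\gamma,\qquad
\eta\le\theta^2\gamma\sigma_r^\star. \tag{H}
$$
Then for every $T$, outside an event of probability at most $(T+1)n^{-a}+\mathbb P(\|N\|_\infty>\tau)$, the sparsity assumption $\mathcal S$ implies $(C_t)$ for $0\le t\le T$. It also implies
$$
\|L_t-L^\star\|_\infty\le\nu^2(\sigma_r^\star\gamma^t+\eta/\theta)\qquad(1\le t\le T).
$$

Condition (1) implies (H), so this contains [1, Theorem 1] and saves a factor $\kappa$ in each hypothesis. Two changes make the proof short.

* **No auxiliary sequences.** Fix the data outside one row. If the algorithm has succeeded so far for some values of that row, choose any such values. The resulting run does not depend on the actual row, and it already satisfies every induction hypothesis. A deterministic lemma shows that all other successful runs with the same outside data are close to it.
* **Projectors replace singular vectors.** One elementary lemma (Lemma 2) replaces the alignments, eigenvector perturbation theorems and Neumann series of [1]. It does not involve $\kappa$.

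Several ingredients are known, and are reproved here. Lemma 1 follows Chen and Li [7]. The thresholding estimate is from [5], and the quadratic bound on the normal component is from [8]. For the initialization we delete one row of a single matrix, as in [9]. The norm $\|\cdot\|_\nu$ below is a one-sided variant of the "sharp norm" of [6]. Requiring stability only on a good event is in the spirit of [10, 11].

## 2. Reductions and notation

Constants in $\lesssim$ and $O(\cdot)$ depend only on $a$ and $C_N$, never on $\theta$ or $t$. We take $\theta$ small in terms of these constants. The induction hypotheses have explicit constants, so nothing accumulates with $t$.

**Scaling and truncation.** Rescale so that $\sigma_r^\star=1$. Replace $N_{jk}$ by $N_{jk}\mathbf 1\{|N_{jk}|\le\tau\}$. This changes the data only when $\|N\|_\infty>\tau$, and by symmetry the noise stays centered. From now on $\|N\|_\infty\le\tau$ for every data set.

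**The error scale.** Put $\epsilon_t=\theta\gamma^t+\eta/\theta$. Then
$$
\gamma\epsilon_t\le\epsilon_{t+1},\qquad \theta^2\gamma^{t+1}+\eta=\theta\epsilon_{t+1},\qquad \epsilon_{t+1}\le2\theta\gamma,\qquad \nu^2\epsilon_t\le\kappa\nu^2\gamma^t+\gamma\tau. \tag{2}
$$
The last inequality holds because $\nu^2\eta=(C_{\rm th}\alpha\mu r+\mu r/\sqrt{np})\,\sigma\sqrt{\log n}\lesssim\theta^2\gamma\tau$.

**The iteration.** Let $W_{jk}=1-\delta_{jk}/p$ and $\bar N=p^{-1}\mathcal P_\Omega N$. Define
$$
D_t=L_t-L^\star,\qquad R_t=p^{-1}\mathcal P_\Omega(S^\star-S_t),\qquad G_t=W\circ D_t+\bar N+R_t .
$$
Then $L_{t+1}=\Pi\,\mathcal P_t(L^\star+G_t)$.

**Symmetrization.** To treat rows and columns together, replace each of these $n\times n$ matrices $Z$ by its dilation $\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix}$, keeping its name. Now $\Pi$ keeps the $2r$ eigenvalues of largest modulus.

Let $P_t$ and $P^\star$ be the orthogonal projectors onto the ranges of $L_t$ and $L^\star$. We always write $Q=I-P$, with matching decorations. For $t\ge1$,
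$$
\mathcal P_t(Z)=Z-Q_tZQ_t=ZP_t+P_tZQ_t .
$$
Therefore
$$
L_{t+1}=\Pi(L^\star+E_t),\qquad E_0=G_0,\qquad E_t=\mathcal P_t(G_t)-Q_tL^\star Q_t\quad(t\ge1). \tag{3}
$$

**The norm.** For a matrix or column vector $X$, set
$$
\|X\|_\nu=\max\{\|X\|,\ \|X\|_{2,\infty}/\nu\}.
$$
Then $\|XY\|_\nu\le\|X\|_\nu\|Y\|$ and $\|P^\star\|_\nu=1$. Since $\nu\le1$ by (H), we have $\|X\|_\nu\le\|X\|/\nu$. Also $\|L^\star\|_{2,\infty}\le\kappa\nu$ and $\|L^\star\|_\infty\le\kappa\nu^2$. Recall that $\|Z\|\le\|Z\|_{1,\infty}$ for symmetric $Z$.

**Lines.** For $1\le i\le2n$, *line $i$* consists of the triples $(\delta,N,S^\star)$ in row $i$ of the dilation. It is one row or one column of the original data, and it is independent of the remaining data. Put $\Lambda_i=\operatorname{diag}(e_i^TW)$. Then
$$
e_i^T(W\circ Z)=e_i^TZ\Lambda_i,\qquad \|\Lambda_iX\|\le\|\Lambda_iX\|_F\le\nu\|W\|\,\|X\|_\nu. \tag{4}
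$$
Given $i$ and a dilation $Z$, let $Z^-$ be $Z$ with row and column $i$ set to zero. Let $Z^+=Z-Z^-=e_ie_i^TZ+Ze_ie_i^T$. Then
$$
\|Z^-\|\le\|Z\|,\qquad \|Z^+P\|_F\le\nu\big(\|ZP\|_\nu+\|Z\|\,\|P\|_\nu\big). \tag{5}
$$

## 3. Three tools

**Lemma 1 (entrywise products).** For matrices of compatible sizes,
$$
\|A\circ(XY^T)\|\le\|A\|\|X\|_{2,\infty}\|Y\|_{2,\infty},\qquad
\|(A\circ(XY^T))V\|_F\le\|A\|\|X\|_{2,\infty}\|V\|_{2,\infty}\|Y\|_F .
$$

*Proof.* Denote rows by lower-case letters. For any $U$,
$$
\begin{aligned}
\langle(A\circ(XY^T))V,U\rangle&=\sum_{j,k}A_{jk}\langle x_j\otimes u_j,\,y_k\otimes v_k\rangle\\
&\le\|A\|\Big(\sum_j\|x_j\|^2\|u_j\|^2\Big)^{1/2}\Big(\sum_k\|y_k\|^2\|v_k\|^2\Big)^{1/2}.
\end{aligned}
$$
For the first bound take $U,V$ to be unit vectors. For the second, maximize over $\|U\|_F=1$. ∎

**Lemma 2 (truncation).** Let $E,E'$ be dilations of norm at most $1/24$. Let $L=\Pi(L^\star+E)$ and $L'=\Pi(L^\star+E')$ have range projectors $P$ and $P'$, and put $D=L-L^\star$.

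(a) $\|P\|_\nu\le1+4\|EP\|_\nu$.

(b) If $\|E\|,\|EP\|_\nu\le\epsilon/8\le1/24$, then
$$
\|P\|_\nu\le2,\qquad\|D\|_\nu\le\epsilon,\qquad\|D\|_\infty\le\nu^2\epsilon,\qquad\|W\circ D\|\le\nu^2\|W\|\epsilon .
$$

(c) $\|P-P'\|_F\le4\|L-L'\|_F$ and $\|L-L'\|_F\le4\|(E-E')P\|_F$.

*Proof.* By Weyl's inequality, $L$ has rank $2r$, its pseudoinverse satisfies $\|L^\dagger\|\le2$, and $\|L^\star+E-L\|\le\|E\|$. Hence $\|D\|\le2\|E\|$. Moreover $L=(L^\star+E)P$. The same facts hold for $L'$.

(a) Put $F=Q^\star L=EP-P^\star EP$. Then $\|F\|_\nu\le2\|EP\|_\nu$, and $P=P^\star P+FL^\dagger$.

(b) Part (a) gives $\|P\|_\nu\le2$. Since $Q^\star D=F=FP$,
$$
D=(P^\star D)P^\star+FP+P^\star F^T .
$$
This is a sum of three products $XY^T$, and
$$
\sum\|X\|_\nu\|Y\|_\nu\le\|D\|+3\|F\|_\nu\le\epsilon .
$$
Each product satisfies $\|XY^T\|_\nu\le\|X\|_\nu\|Y\|_\nu$ and $\|XY^T\|_\infty\le\nu^2\|X\|_\nu\|Y\|_\nu$. Lemma 1 gives the bound on $W\circ D$.

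(c) Put $\Delta=L-L'$, so that $\|\Delta\|\le1/6$. The matrices $Q'P=Q'\Delta L^\dagger$ and $P'Q=-L'^\dagger\Delta Q$ have Frobenius norm at most $2\|\Delta\|_F$. Their difference is $P-P'$, which proves the first bound. Next,
$$
\Delta P=(E-E')P+(L^\star+E'-L')\,Q'P,\qquad Q\Delta Q=Q\Delta\,P'Q .
$$
Since $\Delta=\Delta P+P\Delta Q+Q\Delta Q$, we get
$$
\|\Delta\|_F\le2\|\Delta P\|_F+\|Q\Delta Q\|_F\le2\|(E-E')P\|_F+\big(\tfrac16+\tfrac13\big)\|\Delta\|_F .
$$
Rearranging proves the second bound. ∎

We use the matrix Bernstein inequality [12, Theorem 1.6]. Let $Z_k$ be independent centered $d_1\times d_2$ matrices with $\|Z_k\|\le b$. Suppose $\|\sum\mathbb EZ_kZ_k^T\|$ and $\|\sum\mathbb EZ_k^TZ_k\|$ are at most $v$. Then
$$
\mathbb P\Big(\Big\|\sum Z_k\Big\|\ge s\Big)\le(d_1+d_2)\exp\Big(-\frac{s^2/2}{v+bs/3}\Big).
$$
Put $q=n^{-a-1}/6$. For $d_1,d_2\le2n$, it follows that $\|\sum Z_k\|\lesssim\sqrt{v\log n}+b\log n$ with probability at least $1-q$.

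**Lemma 3 (concentration).** Fix $i$ and deterministic matrices $X,Y$ with $2n$ rows and at most $2n$ columns. Each of the following five bounds fails with probability at most $q$:
$$
\nu^2\|W\|\lesssim\theta^2\gamma,\qquad\|W\circ L^\star\|\lesssim\theta^2\gamma,\qquad\|\bar N\|\lesssim\eta, \tag{6}
$$
$$
\|X^T\Lambda_iY\|\lesssim\kappa^{-1}\theta^2\gamma\,\|X\|_\nu\|Y\|_\nu,\qquad\|e_i^T\bar NY\|\lesssim\nu\eta\|Y\|_\nu. \tag{7}
$$
The bounds (7) involve only line $i$.

*Proof.* For (6), write each undilated matrix as the sum of its entries. For (7), normalize $\|X\|_\nu=\|Y\|_\nu=1$ and sum over the entries of line $i$. We have $|W_{jk}|\le1/p$ and $\mathbb EW_{jk}^2\le1/p$. The rows of $X$ and $Y$ satisfy $\sum_j\|y_j\|^2x_jx_j^T\preceq\nu^2X^TX$, and likewise with $X,Y$ exchanged. So we may take the following values.

| | $W$ | $W\circ L^\star$ | $\bar N$ | $X^T\Lambda_iY$ | $e_i^T\bar NY$ |
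|---|---|---|---|---|---|
| $b$ | $1/p$ | $\kappa\nu^2/p$ | $\tau/p$ | $\nu^2/p$ | $\nu\tau/p$ |
| $v$ | $n/p$ | $\kappa^2\nu^2/p$ | $2\sigma^2n/p$ | $\nu^2/p$ | $2\nu^2\sigma^2n/p$ |

In each case $b\log n\lesssim\sqrt{v\log n}$, because $np\ge\max\{\mu r\log n,\log^2n\}$. By (H), both $\nu^2\sqrt{n\log n/p}$ and $\kappa\nu\sqrt{\log n/p}$ are at most $\theta^2\gamma$. Finally, $\sigma\sqrt{n\log n/p}\le\eta$. ∎

## 4. Proof of the theorem

We define decreasing events. Let $\mathcal A_0$ be the event that $\mathcal S$ and (6) hold. Let $\mathcal A_1$ add the condition $\|G_0P_1\|_\nu\le\epsilon_1/50$. For $t\ge1$, let $\mathcal A_{t+1}$ add to $\mathcal A_t$ the conditions
$$
\|G_tP_t\|_\nu\le\epsilon_{t+1}/50,\qquad\max_i\|P_t\Lambda_iP_t\|\le\gamma/50. \tag{8}
$$
Lemmas 4 and 5 are deterministic statements about these events. Lemma 6 shows that the events are likely.

### Accuracy

**Lemma 4.** On $\mathcal A_t$ the following hold.

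(i) If $t\ge1$, then $\|E_{t-1}\|,\|E_{t-1}P_t\|_\nu\le\epsilon_t/8$. So Lemma 2(b) applies to $L_t$ with $\epsilon=\epsilon_t$.

(ii) $(C_t)$ holds, and $\|R_t\|_{1,\infty}+\|G_t\|\lesssim\theta\epsilon_{t+1}$.

*Proof.* We first deduce (ii) from (i) at the same time $t$. The bound on $\|D_t\|_\infty$ in $(C_t)$ is immediate for $t=0$. For $t\ge1$ it follows from Lemma 2(b) and (2). Consequently every entry $z$ of $N-D_t$ satisfies $|z|\le\xi_t$.

At an observed position with outlier value $s$, the entry of $S_t$ is $\mathcal T_{\xi_t}(s+z)$. It vanishes if $s=0$, and in all cases
$$
|\mathcal T_{\xi_t}(s+z)-s|\le K|z|+B\xi_t\le(K+B)\xi_t .
$$
This proves $(C_t)$. By sparsity, (H) and (2),
$$
\|R_t\|_{1,\infty}\le2\alpha nC_{\rm th}(\kappa\nu^2\gamma^t+2\tau)\lesssim\theta^2\gamma^{t+1}+\eta=\theta\epsilon_{t+1}.
$$
The other two parts of $G_t$ also have norm $O(\theta\epsilon_{t+1})$, by (6) and, for $t\ge1$, Lemma 2(b). This proves (ii).

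It remains to prove (i) at time $t+1$ on $\mathcal A_{t+1}$, given (i) and (ii) at time $t$. For $t=0$ this follows from $E_0=G_0$ and the definition of $\mathcal A_1$. For $t\ge1$, the identity $Q_tL^\star Q_t=Q_tD_tL^{\star\dagger}D_tQ_t$ and the bound $\|Q_tD_t\|_\nu\le3\epsilon_t$ give $\|Q_tL^\star Q_t\|_\nu\le3\epsilon_t^2$. By (3) and (2),
$$
\|E_t\|_\nu\le\|G_tP_t\|_\nu+2\|G_t\|+3\epsilon_t^2\le\big(\tfrac1{50}+O(\theta)\big)\epsilon_{t+1}\le\epsilon_{t+1}/8 .
$$
This bounds both $\|E_t\|$ and $\|E_tP_{t+1}\|_\nu$. ∎

### Stability

For two data sets $\omega,\omega'$, primes mark quantities computed from $\omega'$. When the time $t$ is fixed we drop it and write $\Delta=L-L'$. Since $\Delta Q'=LQ'$,
$$
\Delta=\Delta P'+P\Delta Q'. \tag{9}
$$

**Lemma 5.** Let $t\ge1$. If $\omega,\omega'\in\mathcal A_t$ agree outside line $i$, then
$$
\|L_t-L_t'\|_F\le\nu\epsilon_t\qquad\text{and}\qquad\|P_t-P_t'\|_F\le4\nu\epsilon_t\le\nu .
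$$

*Proof.* The second bound follows from the first by Lemma 2(c). We prove the first by induction.

For $t=1$, the matrix $G_0^-$ is the same for both data sets. By Lemma 2(c), (5) and Lemma 4, both $L_1$ and $L_1'$ lie within Frobenius distance $4(\frac1{50}+O(\theta))\nu\epsilon_1\le\nu\epsilon_1/2$ of $\Pi(L^\star+G_0^-)$.

Now assume the claim at time $t$, and let $\omega,\omega'\in\mathcal A_{t+1}$. With $Z=L^\star+G'^-$, equation (3) gives
$$
E-E'=\underbrace{\mathcal P(G^+)-\mathcal P'(G'^+)}_{\rm I}+\underbrace{Q'Z(P-P')+(P-P')ZQ}_{\rm II}+\underbrace{\mathcal P(G^--G'^-)}_{\rm III}.
$$
We use Lemma 4 throughout, together with $\|\mathcal P(Y)\|_F\le2\|YP\|_F$ for symmetric $Y$.

*Term I.* By (5) and (8), applied to each data set, $\|{\rm I}\|_F\le(\frac4{50}+O(\theta))\nu\epsilon_{t+1}$.

*Term II.* Since $L^\star Q=-DQ$ and $Q'L^\star=-Q'D'$, both $\|ZQ\|$ and $\|Q'Z\|$ are at most $\epsilon_t+\|G'\|\lesssim\theta\gamma$. Hence $\|{\rm II}\|_F\lesssim\theta\gamma\nu\epsilon_t\le\theta\nu\epsilon_{t+1}$.

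*Term III.* Outside line $i$ the data agree, and $R,R'$ are supported on $\Omega_S$. There the Lipschitz property gives $|R_{jk}-R'_{jk}|\le K|\Delta_{jk}|/p$. Thus
$$
G^--G'^-=A\circ\Delta,\qquad A=W^-+J,
$$
where $J$ is symmetric, vanishes on line $i$, and has $\|J\|_{1,\infty}\le2\alpha nK$.

Put $\ell=\|W\|+\|J\|_{1,\infty}$. Then $\|A\|\le\ell$, and $\nu^2\ell\lesssim\theta^2\gamma$ by (6) and (H). Row $i$ of $A$ is zero. Every other row differs from the same row of $W$ by at most $\ell$ in $\ell_1$ norm. The rows of $P$ and $P'$ have norm at most $2\nu$. So (4) and (8) give, for all $j$,
$$
\|P'\operatorname{diag}(e_j^TA)P\|\le\|P\Lambda_jP\|+\|P'-P\|\,\|\Lambda_jP\|+4\nu^2\ell\le\gamma/50+6\nu^2\ell .
$$
Split $\Delta$ by (9). Row $j$ of $(A\circ(\Delta P'))P$ equals $e_j^T\Delta\cdot P'\operatorname{diag}(e_j^TA)P$, which the last display controls. Lemma 1 gives $\|(A\circ(P\Delta Q'))P\|_F\le4\nu^2\ell\|\Delta\|_F$. Therefore
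$$
\|{\rm III}\|_F\le2(\gamma/50+10\nu^2\ell)\|\Delta\|_F\le\big(\tfrac2{50}+O(\theta)\big)\nu\epsilon_{t+1}.
$$

Adding the three terms and applying Lemma 2(c),
$$
\|L_{t+1}-L'_{t+1}\|_F\le4\|E-E'\|_F\le\big(\tfrac{24}{50}+O(\theta)\big)\nu\epsilon_{t+1}\le\nu\epsilon_{t+1}.\qquad∎
$$

### Probability

**Lemma 6.** $\mathbb P(\mathcal A_t\setminus\mathcal A_{t+1})\le6nq$ for every $t\ge0$.

*Proof for $t\ge1$.* Lemma 4 already bounds the spectral norm of $GP$. By a union bound over the $2n$ lines, it suffices to show for each $i$ that
$$
\mathbb P\Big(\mathcal A_t\cap\big\{\|e_i^TGP\|>\nu\epsilon_{t+1}/50\ \text{ or }\ \|P\Lambda_iP\|>\gamma/50\big\}\Big)\le3q. \tag{10}
$$

By Fubini's theorem, we may fix the data outside line $i$ and bound the probability over line $i$ alone. If no value of line $i$ gives a data set in $\mathcal A_t$, this probability is zero. Otherwise **choose one such data set $\omega'\in\mathcal A_t$**.

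Its matrices $P'$ and $D'$ are now deterministic. By Lemma 4, $\|P'\|_\nu\le2$ and $\|D'e_i\|_\nu\le\nu\epsilon_t$. Draw the actual line $i$, and call the resulting data set $\omega$. By (7), with probability at least $1-3q$,
$$
\|P'\Lambda_iP'\|\lesssim\theta^2\gamma,\qquad\|e_i^TD'\Lambda_iP'\|\lesssim\theta^2\gamma\nu\epsilon_t,\qquad\|e_i^T\bar NP'\|\lesssim\nu\eta. \tag{11}
$$

Suppose that (11) holds and $\omega\in\mathcal A_t$. Lemma 5 gives $\|\Delta\|\le\nu\epsilon_t$ and $\|P-P'\|\le\nu$. By (4) and (6),
$$
\|P\Lambda_iP\|\le\|P'\Lambda_iP'\|+\nu\big(\|\Lambda_iP\|+\|\Lambda_iP'\|\big)\lesssim\theta^2\gamma .
$$
Next, expand
$$
e_i^TGP=e_i^TD'\Lambda_iP'+e_i^T\bar NP'+e_i^TRP'+e_i^TG(P-P')+e_i^T\Delta\Lambda_iP'.
$$
The first two terms are bounded in (11). The third has norm at most $2\nu\|R\|_{1,\infty}$, and the fourth at most $\nu\|G\|$. For the fifth, (9) gives
$$
\|e_i^T\Delta\Lambda_iP'\|\le\|\Delta\|\big(\|P'\Lambda_iP'\|+2\nu\|\Lambda_iP'\|\big)\lesssim\theta^2\gamma\nu\epsilon_t .
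$$
By (2) and Lemma 4, all five terms are $O(\theta\nu\epsilon_{t+1})$. For small $\theta$ this proves (10).

*Proof for $t=0$.* For each $i$, let $P^{(i)}$ be the range projector of $\Pi(L^\star+G_0^-)$. It is independent of line $i$. Apply (7) with $X=L^\star e_i$ and $Y=P^{(i)}$, noting that $\|X\|_\nu\le\kappa\nu$. Together with the bound on $R_0$, this shows that on $\mathcal A_0$, outside an event of probability $4nq$,
$$
\|e_i^TG_0P^{(i)}\|\lesssim\theta\epsilon_1\nu\,\|P^{(i)}\|_\nu\qquad\text{for all }i .
$$
Put $x=\|G_0P_1\|_\nu$, and recall that $\|G_0\|\lesssim\theta\epsilon_1$. Lemma 2(a) gives $\|P_1\|_\nu\le1+4x$. Lemma 2(c) and (5) then give $\|P_1-P^{(i)}\|_F\lesssim\nu(1+x)$. In particular $\|P^{(i)}\|_\nu\lesssim1+x$. Hence
$$
\|e_i^TG_0P_1\|\le\|e_i^TG_0P^{(i)}\|+\|G_0\|\,\|P_1-P^{(i)}\|\lesssim\theta\epsilon_1\nu(1+x).
$$
Maximizing over $i$ gives $x\lesssim\theta\epsilon_1(1+x)$. Since $\epsilon_1\le2\theta$, this forces $x\le\epsilon_1/50$ for small $\theta$. ∎

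**Conclusion.** Lemmas 3 and 6 give
$$
\mathbb P(\mathcal S\setminus\mathcal A_T)\le3q+6nqT\le(T+1)n^{-a}.
$$
On $\mathcal A_T$, Lemma 4 gives $(C_t)$ for $0\le t\le T$ and $\|D_t\|_\infty\le\nu^2\epsilon_t$ for $1\le t\le T$. Undoing the scaling and the truncation of the noise proves the theorem. ∎

## Appendix. The outliers cannot depend arbitrarily on $\Omega$

This appendix is not used in the proof. It explains why the outlier model must be read as in Section 1.

**Proposition.** Take $L^\star=\mathbf 1\mathbf 1^T$, $N=0$, $np=d=\log^3n$, $\gamma=1/2$, $\beta_1=1$, $\beta_2=0$, and soft thresholding. Fix any $\alpha\in(0,1/2)$. With probability $1-o(1)$ there is an $S^\star$, depending on $\Omega$ and satisfying $\mathcal S$, for which $(C_t)$ fails at a time bounded in terms of $\alpha$.

*Proof.* Fix $k\ge1$ with $(3/4)^k\alpha/2>2^{-k-2}$. View $\Omega$ as a bipartite graph, and call the distance of a vertex from row 1 its *level*. With probability $1-o(1)$, all degrees are $(1+o(1))d$, and the vertices of level at most $k+1$ span a tree. With probability $1-o(1)$, the outlier-free initialization also satisfies $\|L_1-L^\star\|_\infty=o(1)$. This follows from the theorem with $\gamma=\log^{-1/4}n$, since $L_1$ does not depend on $\gamma$.

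At each vertex of level $k$, put $S^\star=2$ on $\lfloor\alpha d\rfloor$ edges to level $k+1$. Then $\mathcal S$ holds. The first thresholding removes these outliers exactly, so $L_1$ is unchanged. Suppose, along a sequence of such graphs with $n\to\infty$, that $(C_t)$ holds for all $t\le k+2$.

Write $L_t=xy^T$ and regard $z_t=(x,y)$ as a function on the vertices, with $z_1=1+o(1)$. The residual $h_t=M-L_t-S_t$ equals $2^{-t}$ on corrupted edges and $1-z_t(u)z_t(v)$ on the other edges $uv$. We claim that the factors can be chosen so that, uniformly in $u$,
$$
z_{t+1}(u)=z_t(u)+\frac1d\sum_{v\sim u}h_t(u,v)z_t(v)+o(1). \tag{12}
$$

By induction using (12), $z_t$ is bounded and equals $1+o(1)$ outside the $o(n)$ vertices of level at most $k+t$. Put $H=p^{-1}\mathcal P_\Omega h_t$, $f=Hy/\|y\|^2$ and $g=H^Tx/\|x\|^2$. The vectors $f,g$ have bounded entries and norm $o(\sqrt n)$, and
$$
\mathcal P_t(L_t+H)=(x+f)(y+g)^T-fg^T-\frac{x^Tf}{\|x\|^2}\,xy^T .
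$$
The last two terms have rows and columns of norm $o(\sqrt n)$. Apply Lemma 2(b) with the normalized first term in place of $L^\star$ and $\nu=O(n^{-1/2})$. It gives $\|L_{t+1}-(x+f)(y+g)^T\|_\infty=o(1)$, which proves (12).

By (12) and induction on $m\le k$, the function $z_{m+2}$ equals $1+s_m+o(1)$ at level $k-m$ and $1+o(1)$ at lower levels, where
$$
s_0=\alpha/2,\qquad s_{m+1}=-s_m(1+s_m).
$$
Condition $(C_{m+2})$ forces $|s_m|\le2^{-m-2}\le1/4$. Hence $|s_k|\ge(3/4)^k\alpha/2>2^{-k-2}$, a contradiction. ∎
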